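\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmpl}[thm]{Example}
\newtheorem{rmks}[thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\At}{\mathcal{A}}
\newcommand{\Tr}{\mathfrak{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Hull}{Hull}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\meas}{meas}

\begin{document}
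\title[Uniform attractors and the hull of the force]
{The hull of the force can enlarge the uniform attractor of the 3D Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A nonautonomous dissipative equation is usually studied through the family of equations over the hull of its time-dependent terms. Cheskidov and Lu asked whether, for the three-dimensional Navier--Stokes equations, this family has the same uniform attractor as the original equation. We show that the answer is negative, in every smooth bounded domain and on the torus. There is a smooth force, quasi-periodic in the sense of Stepanov, whose uniform attractor is exponentially attracting and has dimension at most two, whereas the attractor over its hull has infinite dimension and infinite topological entropy. The force can be arbitrarily small in the uniformly local $L^p_tH^{-1}_x$ norm for every $p<4$. For $p=4$, smallness implies that the two attractors agree.
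\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
In this paper, we prove that passing from a time-dependent force to its hull can change the long-time dynamics of the three-dimensional Navier--Stokes equations. The hull is introduced in order to gain compactness, at the price of adding limiting equations to the problem. We construct forces whose limiting equations have many bounded solutions which the solutions of the original equation never approach, whatever their initial time and initial value. This answers a question of Cheskidov and Lu~\cite{CL14}.

The uniform attractor was defined by Haraux~\cite{Ha} as the smallest closed set that attracts bounded families of solutions uniformly with respect to the initial time. Chepyzhov and Vishik~\cite{CV94,CV02} described its structure by means of a second object, the attractor of the whole family of equations over the hull. The two sets agree when solutions are unique and depend continuously on the equation. For the three-dimensional Navier--Stokes equations, the attractors of Sell~\cite{Se} and of Chepyzhov and Vishik~\cite{CV97} are of the second kind. Cheskidov and Lu built the global and trajectory attractors of the equation with one fixed force, and asked whether they coincide with those over the hull when the force is translation compact in $L^2_\loc(\R;V')$; see~\cite[Section~6, in particular Open Problem~6.5]{CL14}. The question is stated again by Lu~\cite[Open Problem~4.16]{Lu}, and it had arisen earlier for reaction-diffusion systems~\cite{CL09}. To our knowledge, it has remained open.

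A negative answer requires a failure of uniqueness of Leray--Hopf solutions. Such a failure was proved by Albritton, Bru\'e and Colombo for the forced equations, first in $\R^3$~\cite{ABC} and then in bounded domains and on the torus~\cite{ABC2}. For the unforced equations, see the recent preprints of Hou et al.~\cite{HWY,HQSZ}. These results do not decide the question. The attractor of a single equation already contains all the limits of its solutions, with arbitrary data in the distant past, and a solution produced by an instability is just what one expects a perturbation of the data to excite. What is needed is a family of regular equations which are stable, with uniform constants, and which nevertheless converge to an equation without uniqueness.

We obtain such a family from a self-similar flow that is only slightly unstable. The one nonclassical result that we use is the linear instability theorem of~\cite{ABC}. The construction of solutions on the unstable manifold of a self-similar flow goes back to Jia and \v{S}ver\'ak~\cite{JS} and to~\cite{ABC}. The observation that a weak instability tolerates regular perturbations of the initial value is also due to~\cite{JS}, where it serves to truncate data of infinite energy. We need it in a bounded domain and uniformly along a regularization of the force, and we prove this by a compactness argument in place of the gluing of~\cite{ABC2}. Regularizations of a singular term placed on consecutive time intervals, so that the singular equation appears only in the hull, are used for Carath\'eodory ODEs by Longo et al.~\cite[Section~6.2]{LNOS}.

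The contents of the paper are as follows. Section~\ref{sec:attr} defines the attractors, states the problem and explains the difficulty with a scalar example. In Section~\ref{sec:weak} we select a self-similar flow whose linear perturbations grow in the energy norm faster than $t^{1/4}$, which is enough for nonuniqueness, but more slowly than $t^{1/2}$, which is the size of the effect that an $H^1$ perturbation has on it. Section~\ref{sec:pulse} turns these two inequalities into nonlinear statements.

Section~\ref{sec:main} contains the main result, Theorem~\ref{thm:main}. For any two rationally independent frequencies, we build a family of quasi-periodic forces which depend on a phase and share one hull. For a residual set of phases, the force is smooth, all Leray--Hopf solutions converge exponentially to one smooth solution, and the uniform attractor has Hausdorff dimension at most two. For almost every phase, and therefore over the hull, the attractor contains cubes of every dimension and the trajectory attractor has infinite topological entropy. The forces can be as small as we like in the uniformly local $L^p(\R;V')$ norm if $p<4$. In Section~\ref{sec:small} we show that this range of exponents is optimal.

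We close the introduction by fixing the notation and recalling some classical facts (see~\cite{CF,CV02,Te}). The set $\Omega$ is either a bounded domain of $\R^3$ with smooth boundary, with the no-slip condition, or a cube, with periodic conditions and zero mean. We assume that $0\in\Omega$ and, after rescaling time and velocity, that the viscosity is $1$. As usual, $H$ and $V$ are the spaces of solenoidal $L^2$ and $H^1$ fields, with norms $|u|$ and $\|u\|=|\nabla u|$, $A$ is the Stokes operator, $\lambda_1>0$ is its first eigenvalue, and $B(u,w)$ is the Leray projection of $u\cdot\nabla w$. The equations read
\begin{equation}\label{eq:NS}
u'+Au+B(u,u)=g(t)\,.
\end{equation}
We write $L_uw:=B(u,w)+B(w,u)$. The Sobolev and Agmon inequalities give
\begin{equation}\label{eq:B}
|B(u,w)|+|B(w,u)|\le C\,\|u\|\,\|w\|^{1/2}|Aw|^{1/2},\qquad u\in V,\ w\in D(A)\,.
\end{equation}
Forces are measured in the norms
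\[
\|g\|_{b,p}:=\sup_{t\in\R}\Big(\int_t^{t+1}\|g(r)\|_{V'}^p\,dr\Big)^{1/p},\qquad p\ge2\,.
\]
A \emph{Leray--Hopf solution} on an interval $I$ is a weakly continuous map $u\colon I\to H$ which belongs to $L^2_\loc(I;V)$, solves~\eqref{eq:NS} in the sense of $V'$-valued distributions, and satisfies
\begin{equation}\label{eq:EI}
|u(t)|^2+2\int_s^t\|u\|^2\,dr\le|u(s)|^2+2\int_s^t\langle g,u\rangle\,dr\qquad\text{for all }t\ge s
\end{equation}
for almost every $s\in I$. We call these times $s$ \emph{admissible}. For them,
\begin{equation}\label{eq:abs}
|u(t)|^2\le e^{-\lambda_1(t-s)}|u(s)|^2+K_0\|g\|_{b,2}^2\,,\qquad K_0:=(1-e^{-\lambda_1})^{-1}.
\end{equation}
A solution is \emph{strong} on $[s,t]$ if it belongs to $C([s,t];V)\cap L^2(s,t;D(A))$. It then satisfies~\eqref{eq:EI} with equality. We will use the following properties.
\begin{itemize}
\item[(P1)] If a Leray--Hopf solution agrees at one of its admissible times $s$ with a strong solution on $[s,t]$ for the same force, they agree on $[s,t]$ (see~\cite{Ser,Te}).
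\item[(P2)] There is $r_0>0$ such that, for $g=0$ and $\|w_0\|\le r_0$, there is a global strong solution $v$ with $v(0)=w_0$. It satisfies $\|v(t)\|\le\|w_0\|$, and $w_0\mapsto v$ is continuous from $V$ to $C([0,t];V)$ for every $t>0$.
\item[(P3)] Two strong solutions on $[s,t]$ for the same force which agree at time $t$ agree on $[s,t]$ (see~\cite{BT,CF}).
\end{itemize}

\section{Uniform attractors and the role of the limiting equations}\label{sec:attr}
Let $g$ be a force with $\|g\|_{b,2}<\infty$. Its \emph{hull} $\Hull(g)$ is the closure of the orbit $\{g(\cdot+h)\mid h\in\R\}$ in the weak topology of $L^2_\loc(\R;V')$. The force is \emph{translation compact} if the orbit is relatively compact in the strong topology, and then the weak and strong closures coincide. We say that $g$ is \emph{quasi-periodic} (in the sense of Stepanov) \emph{with frequency vector $\omega\in\R^2$} if there is a continuous map $\Psi\colon\T^2\to L^2_\loc(\R;V')$, where $\T=\R/\Z$, such that $g(\cdot+h)=\Psi(\omega h)$ for all $h\in\R$. Such a force is translation compact.

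Fix a closed ball $X\subset H$ centered at the origin whose radius $R$ satisfies $R^2>K_0\|g\|^2_{b,2}$. It is absorbing by~\eqref{eq:abs}. We write $X_w$ for $X$ with the weak topology, and we give $C([0,\infty);X_w)$ the topology of uniform convergence on compact sets.

\begin{defn}\label{def:attr}
Let $\Sigma\subset\Hull(g)$ be invariant under translations. Consider all the sequences $t_j\to\infty$ and all the sequences of Leray--Hopf solutions $u_j\colon[0,\infty)\to X$ with forces in $\Sigma$. The \emph{uniform attractor} for $\Sigma$ is the set of limit points in $X_w$ of the sequences $u_j(t_j)$. The \emph{trajectory attractor} for $\Sigma$ is the set of limit points in $C([0,\infty);X_w)$ of the sequences $u_j(t_j+\cdot)$. They are denoted by $\At(g)$ and $\Tr(g)$ if $\Sigma$ is the orbit of $g$, and by $\bar\At(g)$ and $\bar\Tr(g)$ if $\Sigma=\Hull(g)$.
\end{defn}

\begin{rmks}\label{rm:attr}
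(1) These are the weak attractors of~\cite{CL14}, where it is shown that they are compact and that they are the minimal closed attracting sets. The time shifts act on the trajectory attractor, and the uniform attractor is its section at time $0$.
(2) We call a Leray--Hopf solution on $\R$ which is bounded in $H$ a \emph{complete trajectory}. If its force is in $\Sigma$, it takes values in $X$ by~\eqref{eq:abs}. Hence its values belong to the uniform attractor for $\Sigma$, and its restriction to $[0,\infty)$ belongs to the trajectory attractor.
\end{rmks}

Clearly $\At(g)\subset\bar\At(g)$ and $\Tr(g)\subset\bar\Tr(g)$. The problem of Cheskidov and Lu is whether equality holds for every translation compact $g$. It does for periodic forces, since their orbits are closed. To see what a counterexample has to do, it is useful to look first at a scalar equation, for which the attractors are defined in the same way.

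\begin{exmpl}\label{ex:RD}
Let $h_\pm(t)=\max\{\pm\sin2\pi t,0\}$, and let $d_n=\cos^2(\pi n\alpha)$ with $\alpha$ irrational, so that $d_n>0$ and $\inf_n d_n=0$. Consider, with Neumann conditions,
\[
\partial_tu-\Delta u+u^3+20\,h_+(t)\,u^{1/3}=h_-(t)\,u\,(u^2+d_n)^{-1/3},\qquad t\in[n,n+1],\ n\in\Z\,.
\]
On $[n,n+1/2]$ the nonlinearity is monotone. Comparison with the solutions of $y'=-y^3-20\,h_+y^{1/3}$ shows that a solution which starts before time $n$ is bounded by $\sqrt2$ at time $n+1/4$ and vanishes at time $n+1/2$. It stays equal to zero afterwards, because the right-hand side is Lipschitz in $u$ for each $n$. Thus the uniform attractor is $\{0\}$. However, the hull contains an equation in which $d_0$ is replaced by $0$. This equation has a bounded, spatially constant solution which vanishes up to time $1/2$ and then becomes positive. So the attractor over the hull is larger.
\end{exmpl}

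Besides nonuniqueness in the limit, the example uses extinction in finite time, which erases every perturbation before it can be amplified. For the Navier--Stokes equations, (P3) rules this out. In the next two sections we arrange instead that perturbations survive but are too regular to trigger the instability.

\section{Weakly unstable self-similar flows}\label{sec:weak}
We begin with the result that we take from the literature. Here $\mathbb P$ is the Leray projection in $\R^3$.

\begin{thm}[{\cite[Theorem~1.3\,(A)]{ABC}}]\label{thm:ABC}
There are a solenoidal field $W_1\in C_c^\infty(\R^3;\R^3)$, a number $\lambda\in\mathbb C$ with $\operatorname{Re}\lambda>0$, and a nonzero solenoidal field $\eta$, belonging to $H^k(\R^3;\mathbb C^3)$ for all $k$, such that
\[
\tfrac12(1+\xi\cdot\nabla)\eta+\Delta\eta-\mathbb P(W_1\cdot\nabla\eta+\eta\cdot\nabla W_1)=\lambda\eta\,.
\]
\end{thm}

Given a solenoidal $W\in C_c^\infty(\R^3;\R^3)$, put $\bar u(t,x):=t^{-1/2}W(x/\sqrt t)$ for $t>0$, and consider the linear equation
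\begin{equation}\label{eq:lin}
\partial_tw-\Delta w+\dv(\bar u\otimes w+w\otimes\bar u)+\nabla p=0\,,\qquad\dv w=0\,.
\end{equation}
We study it in the dilated domains $\Omega_\ep:=\ep^{-1/2}\Omega$, with the boundary conditions of $\Omega$, and in $\Omega_0:=\R^3$, always for times at which the support of $\bar u(t)$ lies inside the domain. The Cauchy problem at a time $s>0$ has a unique solution in the energy class. Since $|\nabla\bar u(t,x)|\le c_W/t$ for a constant $c_W$, this solution satisfies
\begin{equation}\label{eq:linenergy}
|w(t)|^2+2\int_s^t|\nabla w|^2\,dr\le(t/s)^{2c_W}|w(s)|^2\,.
\end{equation}

In order to compare different domains, we extend fields on $\Omega_\ep$ and their gradients by zero. In this way the space $H$ of $\Omega_\ep$ becomes a closed subspace of $L^2:=L^2(\R^3;\R^3)$. Let $\Pi_\ep$ be the orthogonal projection onto it. For a fixed $\Lambda>1$ and small $\ep\ge0$, define a bounded operator on $L^2$ by $N_\ep h:=w(\Lambda)$, where $w$ solves~\eqref{eq:lin} in $\Omega_\ep$ with $w(1)=\Pi_\ep h$. Let $N^0_\ep$ be the same operator for $W=0$. Its norm is at most $1$.

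\begin{lem}\label{lem:compact}
Put $K_\ep:=N_\ep-N_\ep^0$. Then $K_0$ is compact, and $K_\ep\to K_0$ in operator norm as $\ep\to0$.
\end{lem}
\begin{proof}
We claim that $K_{\ep_j}h_j\to K_0h$ strongly whenever $\ep_j\ge0$, $\ep_j\to0$ and $h_j\rightharpoonup h$ weakly. With $\ep_j=0$, the claim says that $K_0$ is compact. It then gives $(K_{\ep_j}-K_0)h_j\to0$ for every weakly convergent sequence $h_j$, which is convergence in norm.

Let $w_j$ be the solution in $\Omega_{\ep_j}$ with $w_j(1)=\Pi_{\ep_j}h_j$, and let $w$ be the solution in $\R^3$ with $w(1)=\Pi_0h$. By~\eqref{eq:linenergy}, $w_j$ is bounded in $L^\infty(1,\Lambda;L^2)$ and $\nabla w_j$ is bounded in $L^2((1,\Lambda)\times\R^3)$. A solenoidal $\phi\in C_c^\infty(\R^3;\R^3)$ is a test function in $\Omega_{\ep_j}$ for large $j$. So the maps $t\mapsto(w_j(t),\phi)$ are uniformly Lipschitz, and they equal $(h_j,\phi)$ at $t=1$. The weak limit points of $w_j(t)$ are solenoidal in $\R^3$, and hence they are determined by these products. The Arzel\`a--Ascoli theorem and uniqueness for~\eqref{eq:lin} in $\R^3$ now show that $w_j(t)\rightharpoonup w(t)$ for every $t\in[1,\Lambda]$, and that $\nabla w_j\rightharpoonup\nabla w$.

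Let $O$ be a ball containing the support of $\bar u(t)$ for $t\in[1,\Lambda]$. By Rellich's theorem, for each $\theta>0$ there is a finite-rank operator $P_\theta$ on $L^2(O)$ such that $\|f\|_{L^2(O)}\le\theta\|f\|_{H^1(O)}+\|P_\theta f\|_{L^2(O)}$ for $f\in H^1(O)$. Applying this to $w_j(t)-w(t)$, we get $w_j\to w$ in $L^2((1,\Lambda)\times O)$. Therefore $G_j:=\bar u\otimes w_j+w_j\otimes\bar u$ converges strongly in $L^2((1,\Lambda)\times\R^3)$ to $G:=\bar u\otimes w+w\otimes\bar u$.

Let $y_j$ and $y$ be obtained from $w_j$ and $w$ by subtracting the solutions for $W=0$ with the same initial values. The weak convergence just proved holds also for $W=0$, so $y_j(\Lambda)\rightharpoonup y(\Lambda)$ and $\nabla y_j\rightharpoonup\nabla y$. Moreover, $y_j$ solves the Stokes system with force $-\dv G_j$ and zero initial value, so that
\begin{align*}
\tfrac12|y_j(\Lambda)|^2+\int_1^\Lambda|\nabla y_j|^2\,dt&=\int_1^\Lambda(G_j,\nabla y_j)\,dt\\
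&\longrightarrow\int_1^\Lambda(G,\nabla y)\,dt=\tfrac12|y(\Lambda)|^2+\int_1^\Lambda|\nabla y|^2\,dt\,.
\end{align*}
Both terms on the left are weakly lower semicontinuous, and hence each of them converges. Thus $K_{\ep_j}h_j=y_j(\Lambda)\to y(\Lambda)=K_0h$ strongly.
\end{proof}

Consider the unitary dilations $(D_th)(\xi):=t^{3/4}h(\sqrt t\,\xi)$, and put $M_\ep:=D_\Lambda N_\ep$. If $w$ solves~\eqref{eq:lin} in $\Omega$, then $t\mapsto D_sw(st)$ solves it in $\Omega_s$. Consequently,
\begin{equation}\label{eq:M}
D_{\Lambda s}\,w(\Lambda s)=M_s\,D_s\,w(s)\,.
\end{equation}
Denote by $E$ the operator $M_0$ for $\Lambda=e$. The same scaling in $\R^3$ shows that $M_0=E^m$ if $\Lambda=e^m$ with $m\in\mathbb N$. For such a $\Lambda$, Lemma~\ref{lem:compact} gives
\begin{equation}\label{eq:three}
\|M_\ep-E^m\|\le2+\|K_\ep-K_0\|\le3\qquad\text{for all sufficiently small }\ep\,.
\end{equation}

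\begin{lem}\label{lem:weak}
The field $W$ can be chosen so that the spectral radius of $E$ is $e^{1/4+4a}$ for some $a\in(0,1/24]$.
\end{lem}
\begin{proof}
Let $E_\beta$ be the operator $E$ for $W=\beta W_1$, $0\le\beta\le1$, and let $r(\beta)$ be its spectral radius. The energy estimate for the difference of two solutions shows that $\beta\mapsto E_\beta$ is continuous in norm. By Lemma~\ref{lem:compact}, $E_\beta$ is a compact perturbation of a contraction, so its spectrum outside the closed unit disk consists of isolated eigenvalues of finite multiplicity. The spectrum is upper semicontinuous and isolated eigenvalues persist under small perturbations~\cite[Chapter~IV]{Ka}. Hence $\max\{1,r(\beta)\}$ is continuous, and it equals $1$ at $\beta=0$. For $\beta=1$, Theorem~\ref{thm:ABC} says that $w(t,x)=t^{\lambda-1/2}\eta(x/\sqrt t)$ solves~\eqref{eq:lin} in $\R^3$. Since $D_tw(t)=t^{\lambda+1/4}\eta$, we have $r(1)>e^{1/4}$. The intermediate value theorem provides the required $\beta$.
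\end{proof}

From now on $W$ and $a$ are fixed as in Lemma~\ref{lem:weak}. We define
\[
\kappa_-:=\tfrac14+3a\,,\qquad\kappa_0:=\tfrac14+4a\,,\qquad\kappa_+:=\tfrac14+5a\,,\qquad\gamma:=\tfrac14+6a\,,
\]
and note that
\begin{equation}\label{eq:exponents}
\tfrac14<\kappa_-<\kappa_0<\kappa_+<\gamma=2\kappa_--\tfrac14\le\tfrac12\,.
\end{equation}
The error in~\eqref{eq:three} is not small, but it is negligible in comparison with $E^m$ when $m$ is large. This allows us to transfer the growth rate to $\Omega$.

\begin{prop}\label{prop:growth}
There are $t_*\in(0,1]$ and $C>0$ such that:
\begin{itemize}
\item[(i)] every solution of~\eqref{eq:lin} in $\Omega$ satisfies $|w(t)|\le C\,(t/s)^{\kappa_+}|w(s)|$ whenever $0<s\le t\le t_*$;
\item[(ii)] there is a solution $\varphi$ of~\eqref{eq:lin} in $\Omega$, defined on $(0,t_*]$, with $C^{-1}t^{\kappa_+}\le|\varphi(t)|\le C\,t^{\kappa_-}$.
\end{itemize}
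\end{prop}
\begin{proof}
Let $Q$ be the spectral projection of $E$ for the eigenvalues of modulus $e^{\kappa_0}$. It is real, nonzero and of finite rank. Let $\mu_m$ be the minimum of $|E^mh|$ over the unit vectors in the range of $Q$, and let $\nu_m$ be the norm of $E^m$ on $\ker Q$. Then $\mu_m^{1/m}$ and $\|E^m\|^{1/m}$ tend to $e^{\kappa_0}$, while $\lim\nu_m^{1/m}<e^{\kappa_0}$. With $c:=6\max\{\|Q\|,\|I-Q\|\}$, we can therefore fix $m$ and $\Lambda=e^m$ such that
\[
\|E^m\|+3\le\Lambda^{\kappa_+}\qquad\text{and}\qquad\mu_m-c\ge\max\{\nu_m+c,\Lambda^{\kappa_-}\}\,.
\]
Choose $t_*\le1$ such that $M_\ep$ is defined and~\eqref{eq:three} holds for $\ep\le t_*$.

(i) By~\eqref{eq:M}, $|w(\Lambda s)|\le\Lambda^{\kappa_+}|w(s)|$ for $s\le t_*$. We iterate this inequality and use~\eqref{eq:linenergy} on the last interval, whose endpoints have ratio less than $\Lambda$.

(ii) Consider the cone $\mathcal C:=\{h\in L^2\mid|(I-Q)h|\le|Qh|\}$. If $h\in\mathcal C$ and $\ep\le t_*$, then $|h|\le2|Qh|$, and~\eqref{eq:three} yields
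\[
|QM_\ep h|\ge(\mu_m-c)|Qh|\,,\qquad|(I-Q)M_\ep h|\le(\nu_m+c)|Qh|\,.
\]
So $M_\ep h\in\mathcal C$ and $|QM_\ep h|\ge\Lambda^{\kappa_-}|Qh|$. Put $s_k:=\Lambda^{-k}t_*$, fix $h\ne0$ in the range of $Q$, and let $\varphi_j$ be the solution in $\Omega$ on $[s_j,t_*]$ with $D_{s_j}\varphi_j(s_j)=\Pi_{s_j}h$. For $0\le k<j$, the vector $D_{s_k}\varphi_j(s_k)=M_{s_{k+1}}\cdots M_{s_j}h$ is a nonzero element of $\mathcal C$. Multiply $\varphi_j$ by a constant so that $|QD_{t_*}\varphi_j(t_*)|=1$. Then $|\varphi_j(s_k)|\le2\Lambda^{-k\kappa_-}$ for $k<j$.

Along a diagonal subsequence, $\varphi_j(s_k)$ converges weakly for every $k$. The solution operators are linear and bounded, so the limits are the values of one solution $\varphi$ on $(0,t_*]$. It satisfies the upper bound in (ii) by~\eqref{eq:linenergy}. Since $Q$ has finite rank, $|QD_{t_*}\varphi(t_*)|=1$. In particular $\varphi(t_*)\ne0$, and the lower bound follows from (i).
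\end{proof}

\section{Solutions near a regularized self-similar flow}\label{sec:pulse}
In this section we cut off $\bar u$ at a time $\tau$, regularize it at a time $\delta$, and solve the nonlinear equation near the resulting flow. It is essential that \emph{all the constants in this section are independent of $\delta$ and $\tau$}.

Fix a smooth function $\chi\colon\R\to[0,1]$ with $\chi=0$ on $(-\infty,1/2]$ and $\chi=1$ on $[1,\infty)$. For $0<\tau\le t_*$ and $0\le\delta\le\tau/2$, define
\[
U_\delta(t):=\chi(t/\delta)\,\big(1-\chi(t/\tau)\big)\,\bar u(t)\,,\qquad f_\delta:=\partial_tU_\delta-\Delta U_\delta+U_\delta\cdot\nabla U_\delta
\]
for $t>0$, with the convention $\chi(t/0)=1$, and put $U_\delta(t)=f_\delta(t)=0$ for $t\le0$. Both fields vanish for $t\ge\tau$, and they belong to $C_c^\infty(\R\times\Omega)$ if $\delta>0$. At time $t>0$ they are supported in a ball of radius $C\sqrt t$, on which $U_\delta$, $\nabla U_\delta$ and $f_\delta$ are bounded by $Ct^{-1/2}$, $Ct^{-1}$ and $Ct^{-3/2}$, respectively. Together with the embedding $V\subset L^6$, this gives
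\begin{equation}\label{eq:U}
\begin{gathered}
|U_\delta(t)|\le Ct^{1/4},\qquad\|U_\delta(t)\|+\|f_\delta(t)\|_{V'}\le Ct^{-1/4},\\
|L_{U_\delta(t)}w|\le Ct^{-1/2}\|w\|\,,\qquad|(L_{U_\delta(t)}w,w)|\le Ct^{-1}|w|^2.
\end{gathered}
\end{equation}

For $\kappa>0$, let $\W_\kappa$ be the Banach space of maps $z\in C((0,\tau];V)\cap L^2_\loc((0,\tau];D(A))$ with finite norm
\[
\|z\|_{\W_\kappa}:=\sup_{0<t\le\tau}t^{-\kappa}\Big(|z(t)|+t^{1/2}\|z(t)\|+t^{1/2}\|Az\|_{L^2(t/2,t;H)}\Big),
\]
and let $\Y$ be the space of maps $F\in L^2_\loc((0,\tau];H)$ with finite norm
\[
\|F\|_\Y:=\sup_{0<t\le\tau}t^{1/2-\gamma}\|F\|_{L^2(t/2,t;H)}\,.
\]
Since $\tau\le1$, we have $\|z\|_{\W_{\kappa_-}}\le\|z\|_{\W_\gamma}$.

\begin{lem}\label{lem:linear}
Consider on $(0,\tau]$ the equation
\begin{equation}\label{eq:linF}
z'+Az+L_{U_\delta}z=F\,.
\end{equation}
\begin{itemize}
\item[(i)] There is a linear operator $\G\colon\Y\to\W_\gamma$ of norm at most $C$ such that $\G F$ solves~\eqref{eq:linF}. If $F$ vanishes on $(0,t]$, so does $\G F$.
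\item[(ii)] If $\delta=0$ and $F=0$, there is a solution $\psi$ with $\|\psi\|_{\W_{\kappa_-}}\le C$ such that $t^{-\gamma}|\psi(t)|\to\infty$ as $t\to0$.
\end{itemize}
\end{lem}
\begin{proof}
We first check that an energy solution of~\eqref{eq:linF} on $[t/4,t]$ satisfies
\begin{equation}\label{eq:smoothing}
t\,\|z(t)\|^2+t\int_{t/2}^t|Az|^2\,dr\le C\,\Xi\,,\qquad\Xi:=\sup_{[t/4,t]}|z|^2+t\int_{t/4}^t|F|^2\,dr\,.
\end{equation}
Testing the equation with $z$ and using~\eqref{eq:U}, we get $\int_{t/4}^t\|z\|^2\,dr\le C\,\Xi$. So there is $s\in[t/4,t/2]$ with $t\,\|z(s)\|^2\le C\,\Xi$. From that time on the solution is strong, and testing with $Az$ gives
\[
\frac{d}{dr}\|z\|^2+|Az|^2\le2|F|^2+Ct^{-1}\|z\|^2\,.
\]
Integration over $[s,t]$ proves~\eqref{eq:smoothing}.

(i) Let $S(t,s)$ be the evolution operator in $H$ of~\eqref{eq:linF} with $F=0$. On $(0,\delta/2]$ this is the Stokes equation. On $[\delta/2,\delta]$ and on $[\tau/2,\tau]$ the norm of a solution grows at most by a fixed factor, by~\eqref{eq:U}. Between $\delta$ and $\tau/2$ the equation is~\eqref{eq:lin}. Hence Proposition~\ref{prop:growth} gives $\|S(t,s)\|\le C(t/s)^{\kappa_+}$ for $0<s\le t\le\tau$. Define $\G F(t):=\int_0^tS(t,s)F(s)\,ds$. Since $\int_{t/2}^t|F|\,ds\le t^\gamma\|F\|_\Y$ and $\gamma>\kappa_+$,
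\[
|\G F(t)|\le C\sum_{k\ge0}2^{k\kappa_+}(2^{-k}t)^\gamma\,\|F\|_\Y\le C\,t^\gamma\|F\|_\Y\,.
\]
The other two terms in the norm of $\W_\gamma$ are bounded by~\eqref{eq:smoothing}.

(ii) Let $\psi$ be the solution which agrees on $(0,\tau/2]$ with the solution $\varphi$ of Proposition~\ref{prop:growth}. Then $|\psi(t)|\le Ct^{\kappa_-}$ on $(0,\tau]$, and~\eqref{eq:smoothing} applies again. The last assertion holds because $\kappa_+<\gamma$.
\end{proof}

In order to treat all the values of $\delta$ together, we put $\psi:=0$ when $\delta>0$. The parameter $b$ below has no effect in that case.

\begin{prop}\label{prop:pulse}
There are $\rho\in(0,r_0]$ and $C_1>0$ with the following property. Let $\|w_0\|\le\rho$ and $b\in[0,\rho]$, and let $v$ be the unforced solution with $v(0)=w_0$ given by {\rm(P2)}. Then equation~\eqref{eq:NS} with $g=f_\delta$ has a solution on $[0,\tau]$ of the form
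\[
u=U_\delta+v+b\,\psi+y\,,\qquad y=y(w_0,b)\in\W_\gamma\,,
\]
such that:
\begin{itemize}
\item[(i)] $y$ is a continuous function of $(w_0,b)\in V\times\R$, and
\[
\|y(w_0,b)\|_{\W_\gamma}\le C_1(\|w_0\|+b)\,,\qquad\|y(w_0,b)-y(w_0,b')\|_{\W_\gamma}\le|b-b'|\,;
\]
\item[(ii)] $u\in C([0,\tau];H)\cap L^2(0,\tau;V)$, $u(0)=w_0$, $u$ is strong on $[s,\tau]$ for every $s>0$, and it satisfies the energy equality on $[0,\tau]$;
\item[(iii)] if $\delta>0$, then $u$ is strong on $[0,\tau]$.
\end{itemize}
\end{prop}
\begin{proof}
The field $U_\delta+v+z$ solves the equation if and only if $z$ solves~\eqref{eq:linF} with $F=-L_{U_\delta}v-L_vz-B(z,z)$. So we look for a fixed point in $\W_\gamma$ of
\[
\Phi_b(y):=-\G\big(L_{U_\delta}v+L_vz+B(z,z)\big)\,,\qquad z=b\,\psi+y\,.
\]
Put $r:=\sup_{[0,\tau]}\|v\|$. By~\eqref{eq:U},~\eqref{eq:B} and the Cauchy--Schwarz inequality in time, for $z,\tilde z\in\W_{\kappa_-}$ we have
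\begin{align*}
\|L_{U_\delta}v\|_{L^2(t/2,t;H)}&\le C\,r\,,\\
\|L_vz\|_{L^2(t/2,t;H)}&\le C\,r\,t^{\kappa_--1/4}\,\|z\|_{\W_{\kappa_-}}\,,\\
\|B(\tilde z,z)\|_{L^2(t/2,t;H)}&\le C\,t^{2\kappa_--3/4}\,\|\tilde z\|_{\W_{\kappa_-}}\|z\|_{\W_{\kappa_-}}\,.
\end{align*}
By~\eqref{eq:exponents}, the three exponents $0$, $\kappa_--1/4$ and $2\kappa_--3/4$ are at least $\gamma-1/2$. It is for the first of them that the instability has to be weak. Hence the three terms are bounded in $\Y$. Abbreviating $\|\cdot\|_{\W_\gamma}$ to $\|\cdot\|_\gamma$, Lemma~\ref{lem:linear} provides a constant $K\ge1$ such that
\begin{align*}
\|\Phi_b(y)\|_\gamma&\le K\big(r+(b+\|y\|_\gamma)(r+b+\|y\|_\gamma)\big)\,,\\
\|\Phi_b(y)-\Phi_{b'}(\tilde y)\|_\gamma&\le K\big(r+b+b'+\|y\|_\gamma+\|\tilde y\|_\gamma\big)\big(|b-b'|+\|y-\tilde y\|_\gamma\big)\,.
\end{align*}
Take $\rho_1:=1/(12K)$ and $\rho:=\min\{r_0,\rho_1/(2K)\}$. Since $r\le\|w_0\|\le\rho$, the map $\Phi_b$ sends the ball $\|y\|_\gamma\le\rho_1$ into itself, and on this ball
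\[
\|\Phi_b(y)-\Phi_{b'}(\tilde y)\|_\gamma\le\tfrac12\big(|b-b'|+\|y-\tilde y\|_\gamma\big)\,.
\]
So there is a unique fixed point $y$ in the ball. It satisfies $\|y\|_\gamma\le2\|\Phi_b(0)\|_\gamma$, and both inequalities in (i) follow. The map $\Phi_b$ is affine in $v$, and the above estimates show that it depends continuously on $v\in C([0,\tau];V)$. With (P2), this gives the continuity of $y$.

By construction, $u$ is strong on $[s,\tau]$ for $s>0$. By~\eqref{eq:U} and $\kappa_->1/4$, we have $|u(t)-v(t)|\le Ct^{1/4}$ and $\|u(t)-v(t)\|\le Ct^{-1/4}$. Since also $f_\delta\in L^2(0,\tau;V')$, we can let $s\to0$ in the energy equality, and (ii) is proved. If $\delta>0$, then $U_\delta$ and all the iterates $\Phi_b^k(0)$ vanish on $(0,\delta/2]$. Thus $u=v$ on that interval, which proves (iii).
\end{proof}

\section{The attractors of a family of quasi-periodic forces and of their hull}\label{sec:main}
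We now repeat the pulses $f_\delta$ at equally spaced times, with values of $\delta$ read along an irrational rotation. Let $\omega=(\omega_1,\omega_2)$ have rationally independent components. We may assume that $\omega_1>0$. Put $T:=1/\omega_1$ and $\alpha:=\omega_2T$, which is irrational. Fix a closed, nowhere dense set $\Gamma\subset\T$ of positive Lebesgue measure. For $0<\tau\le\min\{t_*,T/4\}$ and $\vt\in\T$, put $\delta(\vt):=\tau\dist(\vt,\Gamma)\in[0,\tau/2]$ and define
\begin{equation}\label{eq:force}
g_\vt(t):=\sum_{n\in\Z}f_{\delta(\vt+n\alpha)}(t-nT)\,,\qquad U^\vt(t):=\sum_{n\in\Z}U_{\delta(\vt+n\alpha)}(t-nT)\,.
\end{equation}
The pulse that starts at time $nT$ is singular exactly when $\vt+n\alpha\in\Gamma$. Let $J(\vt):=\{n\ge0\mid\vt+n\alpha\in\Gamma\}$, and consider the sets of phases
\begin{align*}
\mathcal R&:=\{\vt\in\T\mid\vt+n\alpha\notin\Gamma\text{ for all }n\in\Z\}\,,\\
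\mathcal S&:=\{\vt\in\T\mid J(\vt)\text{ has density }\meas\Gamma\}\,.
\end{align*}
The set $\mathcal R$ is a dense $G_\delta$ by Baire's theorem, and $\mathcal S$ has full measure by Birkhoff's theorem. For $\vt\in\mathcal R$, the fields $g_\vt$ and $U^\vt$ are smooth on $\R\times\Omega$, and $U^\vt$ is a complete trajectory for the force $g_\vt$.

\begin{lem}\label{lem:force}
The forces $g_\vt$ are quasi-periodic with frequency vector $\omega$, and they all have the hull $\{g_{\vt}(\cdot+h)\mid\vt\in\T,\ h\in\R\}$. There is a continuous map $\mathcal U\colon\T^2\to H$ such that $U^\vt(t)=\mathcal U((0,\vt)+\omega t)$. For $2\le p<4$, $\|g_\vt\|_{b,p}\to0$ as $\tau\to0$, uniformly in $\vt$.
\end{lem}
\begin{proof}
By~\eqref{eq:U} and dominated convergence, $\delta\mapsto f_\delta$ is continuous from $[0,\tau/2]$ to $L^2(\R;V')$. By~\eqref{eq:U} again, $(\delta,t)\mapsto U_\delta(t)$ is continuous from $[0,\tau/2]\times\R$ to $H$. Hence $(h,\vt)\mapsto g_\vt(\cdot+h)\in L^2_\loc(\R;V')$ and $(h,\vt)\mapsto U^\vt(h)\in H$ are continuous on $\R\times\T$. They do not change when $(h,\vt)$ is replaced by $(h-T,\vt+\alpha)$, so they are continuous functions of $(0,\vt)+\omega h\in\T^2$. The description of the hull follows from the minimality of the linear flow on $\T^2$. Finally,~\eqref{eq:U} gives $\|g_\vt\|_{b,p}^p\le C_p\,(2+1/T)\,\tau^{1-p/4}$.
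\end{proof}

Let $\rho$ and $C_1$ be the constants of Proposition~\ref{prop:pulse}, and put $e_*:=\rho\sqrt{T/2}$. They do not depend on $\tau$, so we can fix $\tau$ as small as we like and such that
\begin{equation}\label{eq:tau}
q:=e^{-\lambda_1T/8}\big(1+C_1\tau^\gamma\sqrt{2/T}\big)<1\,,\qquad2K_0\|g_\vt\|_{b,2}^2\le e_*^2\quad\text{for all }\vt\,.
\end{equation}
The force $g_\vt$ vanishes on the intervals $I_n:=[nT-T/2,nT]$. For a solution $u$ defined on $I_n$ we write $e_n:=\sup_{I_n}|u|$.

\begin{lem}\label{lem:step}
Let $u$ be a Leray--Hopf solution for the force $g_\vt$ on an interval containing $I_n$, and assume that $e_n\le e_*$.
\begin{itemize}
\item[(i)] There is an admissible time $s<nT$ such that $u$ is strong on $[s,nT]$. Moreover, $\|u(nT)\|\le\sqrt{2/T}\,e_n\le\rho$.
\item[(ii)] Suppose that $u(nT+\cdot)$ agrees on $[0,\tau]$ with the solution of Proposition~{\rm\ref{prop:pulse}} for $w_0=u(nT)$ and some $b$. Then, for $nT\le t\le nT+\tau$,
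\[
|u(t)-U^\vt(t)|\le e^{\lambda_1T/8}q\,e_n+C_2\,b\,,\qquad\|u(nT+\tau)\|\le C_3\,(e_n+b)\,,
\]
where $C_2$ and $C_3$ do not depend on $\vt$, $n$, $b$ or $u$. If in addition $u$ is defined up to time $(n+1)T$, then $nT+\tau$ is admissible and $e_{n+1}\le q\,e_n+C_2\,b$.
\end{itemize}
\end{lem}
\begin{proof}
(i) By~\eqref{eq:EI}, $2\int_{I_n}\|u\|^2\,dt\le e_n^2$. So there is an admissible $s$ in the interior of $I_n$ with $\|u(s)\|\le\sqrt{2/T}\,e_n\le\rho$. Now apply (P1) and (P2).

(ii) The two estimates follow from the identity $u-U^\vt=v+b\,\psi+y$, from the inequalities $|v|\le e_n$ and $\|v\|\le\sqrt{2/T}\,e_n$, and from the bounds for $\psi$ and $y$. The constant $C_3$ depends on $\tau$. The solution satisfies the energy equality between the time $s$ of (i) and $nT+\tau$. Subtracting this equality from~\eqref{eq:EI}, we see that $nT+\tau$ is admissible. Both $g_\vt$ and $U^\vt$ vanish on $[nT+\tau,(n+1)T]$, and $I_{n+1}$ begins at least $T/4$ after $nT+\tau$. The last inequality thus follows from~\eqref{eq:abs} with $g=0$.
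\end{proof}

For the phases in $\mathcal R$, the pulses come arbitrarily close to the singular one. The next result shows that the equation is uniformly stable in spite of this.

\begin{prop}\label{prop:stable}
There is $c_0>0$ and, for each $R>0$, there is $C_R>0$ with the following property. If $\vt\in\mathcal R$, $t_0\in\R$, and $u$ is a Leray--Hopf solution on $[t_0,\infty)$ for the force $g_\vt$ with $|u|\le R$, then
\[
|u(t)-U^\vt(t)|\le C_R\,e^{-c_0(t-t_0)}\qquad\text{for all }t\ge t_0\,.
\]
\end{prop}
\begin{proof}
By~\eqref{eq:abs} and~\eqref{eq:tau}, there is $T_R$, independent of $t_0$, $\vt$ and $u$, such that $|u(t)|\le e_*$ for $t\ge t_0+T_R$. Let $I_n\subset[t_0+T_R,\infty)$, and take $s$ as in Lemma~\ref{lem:step}\,(i). Since $\delta(\vt+n\alpha)>0$, Proposition~\ref{prop:pulse} with $b=0$ extends $u|_{[s,nT]}$ to a strong solution on $[s,nT+\tau]$. By (P1), this extension is $u$. Hence Lemma~\ref{lem:step}\,(ii) gives $e_{n+1}\le q\,e_n$. It also gives $|u-U^\vt|\le e^{\lambda_1T/8}e_n$ on $[nT,nT+\tau]$, and this bound persists up to $(n+1)T$ by~\eqref{eq:EI}. The result follows with $c_0=T^{-1}\log(1/q)$.
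\end{proof}

In contrast, each singular pulse allows a free choice of the parameter $b$, and the solution keeps a record of all these choices.

\begin{prop}\label{prop:branches}
There are $b_*>0$, $t_1\in(0,\tau)$ and $\zeta\in H$ with the following property. For each $\vt\in\T$ and each sequence $\bb=(b_n)\in[0,b_*]^{J(\vt)}$ there is a complete trajectory $u_\bb\in C(\R;H)$ for the force $g_\vt$, satisfying the energy equality, such that:
\begin{itemize}
\item[(i)] for each integer $N\ge0$, $u_\bb(NT)\in V$ depends only on the $b_n$ with $n<N$, and it is a continuous function of them;
\item[(ii)] if $n$ is the first index at which $\bb$ and $\bb'$ differ, then
\[
\big|\big(u_\bb(nT+t_1)-u_{\bb'}(nT+t_1),\zeta\big)\big|\ge|b_n-b_n'|\,,
\]
and $u_\bb(t)\ne u_{\bb'}(t)$ for all $t\ge nT+t_1$.
\end{itemize}
\end{prop}
\begin{proof}
Choose $b_*\in(0,\rho]$ so small that $\bar e:=C_2b_*/(1-q)$ satisfies $\bar e\le e_*$ and $C_3(\bar e+b_*)\le r_0$. Put $b_n:=0$ for $n\notin J(\vt)$. Define $u_\bb:=U^\vt$ on $(-\infty,0]$. On each pulse this is the solution of Proposition~\ref{prop:pulse} with $w_0=0$ and $b=0$, and $e_0=0$.

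Suppose that $u_\bb$ has been defined up to time $nT$, with $e_n\le\bar e$. By Lemma~\ref{lem:step}\,(i), we can continue it to $[nT,nT+\tau]$ by Proposition~\ref{prop:pulse} with $b=b_n$. By Lemma~\ref{lem:step}\,(ii), $\|u_\bb(nT+\tau)\|\le r_0$, so (P2) continues it as a strong solution up to $(n+1)T$. The pieces are continuous in $H$, belong to $L^2$ in time with values in $V$, and satisfy the energy equality. Their concatenation is therefore a Leray--Hopf solution with the same properties. Lemma~\ref{lem:step}\,(ii) gives $e_{n+1}\le q\,\bar e+C_2b_*=\bar e$, which closes the induction and shows that $u_\bb$ is bounded. Assertion (i) follows from the continuity statements in Proposition~\ref{prop:pulse} and (P2).

Let $\psi$ be the solution of Lemma~\ref{lem:linear}\,(ii). Fix $t_1\in(0,\tau)$ with $|\psi(t_1)|\ge2t_1^\gamma$, and put $\zeta:=t_1^{-\gamma}\psi(t_1)/|\psi(t_1)|$. In the situation of (ii), the two solutions have the same value at $nT$. By Proposition~\ref{prop:pulse}\,(i), their difference at $nT+t_1$ is $(b_n-b_n')\,\psi(t_1)$ plus a vector of norm at most $t_1^\gamma|b_n-b_n'|$. This proves the inequality. If the solutions agree at a time $t\in(kT,(k+1)T]$, they agree on $(kT,t]$ by (P3), and at $kT$ by continuity. By iteration they agree at all earlier times, which is impossible if $t\ge nT+t_1$.
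\end{proof}

We can now answer the question of Cheskidov and Lu.

\begin{thm}\label{thm:main}
Let $\Omega$ be a smooth bounded domain or a periodic cube in $\R^3$, let $\omega\in\R^2$ have rationally independent components, and let $2\le p<4$ and $\ep>0$. There are forces $g_\vt$, $\vt\in\T$, which are quasi-periodic with frequency vector $\omega$, have a common hull and satisfy $\|g_\vt\|_{b,p}<\ep$, and for which the following statements hold.
\begin{itemize}
\item[(i)] For $\vt$ in a dense $G_\delta$ set $\mathcal R$, the force $g_\vt$ is of class $C^\infty$ in $(t,x)$. All the Leray--Hopf solutions with values in $X$ converge in $H$ to one smooth solution, exponentially and uniformly with respect to the initial time. The set $\At(g_\vt)$ is compact in $H$ and has Hausdorff dimension at most $2$, and the shift on $\Tr(g_\vt)$ has zero topological entropy.
\item[(ii)] For $\vt$ in a set $\mathcal S$ of full measure, $\At(g_\vt)$ contains a homeomorphic copy of $[0,1]^k$ for every $k\ge1$, and the shift on $\Tr(g_\vt)$ has infinite topological entropy.
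\item[(iii)] For every $\vt$, the set $\bar\At(g_\vt)$ has infinite topological and Hausdorff dimension, and the shift on $\bar\Tr(g_\vt)$ has infinite topological entropy. In particular,
\[
\At(g_\vt)\subsetneq\bar\At(g_\vt)\qquad\text{and}\qquad\Tr(g_\vt)\subsetneq\bar\Tr(g_\vt)\qquad\text{for every }\vt\in\mathcal R\,.
\]
\end{itemize}
\end{thm}
\begin{proof}
We take the forces~\eqref{eq:force}, with $\tau$ so small that~\eqref{eq:tau} holds and $\|g_\vt\|_{b,p}<\ep$. The properties listed before (i) are contained in Lemma~\ref{lem:force}.

(i) The convergence is Proposition~\ref{prop:stable}. It implies that the limit points in Definition~\ref{def:attr} are those of the translates of $U^\vt$. By Lemma~\ref{lem:force} and the minimality of the linear flow,
\[
\At(g_\vt)=\mathcal U(\T^2)\,,\qquad\Tr(g_\vt)=\{t\mapsto\mathcal U(\theta+\omega t)\mid\theta\in\T^2\}\,.
\]
So the shift on $\Tr(g_\vt)$ is a factor of a translation of $\T^2$, and its entropy is zero. The compact set $\At(g_\vt)$ is contained in the image of $[0,1]\times(0,\tau]$ under the locally Lipschitz map $(c,t)\mapsto c\,\bar u(t)\in H$. Its Hausdorff dimension is therefore at most $2$.

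(ii) By Remarks~\ref{rm:attr}, the solutions $u_\bb$ of Proposition~\ref{prop:branches} take values in $\At(g_\vt)$, and their restrictions to $[0,\infty)$ belong to $\Tr(g_\vt)$. Since $J(\vt)$ is infinite, given $k$ there is $N$ such that $J_N:=J(\vt)\cap[0,N)$ has exactly $k$ elements. The map $(b_n)_{n\in J_N}\mapsto u_\bb(NT)$ is continuous and injective on the compact cube $[0,b_*]^k$. Hence it is an embedding, both for the strong and for the weak topology.

The function $u\mapsto(u(t_1),\zeta)$ is uniformly continuous on the compact metrizable space $\Tr(g_\vt)$. Given an integer $\ell\ge2$, there is thus $\ep_\ell>0$ such that two points at which its values differ by at least $b_*/\ell$ are at distance greater than $\ep_\ell$. For any $N$, let each $b_n$ with $n\in J_N$ range over $\{b_*/\ell,2b_*/\ell,\dots,b_*\}$, and let the other entries of $\bb$ be $0$. By Proposition~\ref{prop:branches}\,(ii), we obtain $\ell^{\#J_N}$ points which are $(N,\ep_\ell)$-separated for the shift by time $T$. Since $\#J_N/N\to\meas\Gamma$, the entropy of this shift is at least $(\meas\Gamma)\log\ell$, and $\ell$ is arbitrary.

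(iii) The attractors over the common hull contain $\At(g_{\vt'})$ and $\Tr(g_{\vt'})$ for $\vt'\in\mathcal S$. So (iii) follows from (i) and (ii), because the Hausdorff dimension of a separable metric space is at least its topological dimension~\cite[Chapter~VII]{HW}.
\end{proof}

\begin{rmks}
(1) The problem is also posed for attractors in the strong topology of $H$, when they exist. For $\vt\in\mathcal R$, Proposition~\ref{prop:stable} shows that $\At(g_\vt)$ and $\Tr(g_\vt)$ attract strongly. Any closed set which attracts the solutions over the hull must contain the values of the $u_\bb$ or, in the space of trajectories, their restrictions to $[0,\infty)$. So the answer is negative in that sense too.
(2) The solutions $u_\bb$ are strongly continuous and satisfy the energy equality. They cannot be excluded by strengthening~\eqref{eq:EI}.
(3) The forces in (i) are smooth, but not uniformly in time: their amplitude is unbounded, and their hull contains singular forces. They belong to the class for which the problem was posed. We do not decide the more restrictive question in which the force is also required to be bounded in $H$.
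\end{rmks}

\section{Small forces in the critical norm}\label{sec:small}
We finish by showing that the restriction $p<4$ in Theorem~\ref{thm:main} cannot be removed. The argument is the usual one for small forces; compare Cheskidov and Kavlie~\cite{CK}. We give it because we need the endpoint exponent.

\begin{prop}\label{prop:small}
There is $\ep_0>0$ such that $\At(g)=\bar\At(g)$ and $\Tr(g)=\bar\Tr(g)$ whenever $\|g\|_{b,4}\le\ep_0$.
\end{prop}
\begin{proof}
Put $[u]:=\sup_t\|u\|_{L^8(t,t+1;L^4(\Omega))}$ and $\mathcal TF(t):=\int_{-\infty}^te^{-(t-r)A}F(r)\,dr$. The inequality $\|u\|_{L^4}\le C|u|^{1/4}\|u\|^{3/4}$ gives
\[
\|e^{-tA}F\|_{L^4}\le Ct^{-7/8}e^{-\lambda_1t/2}\|F\|_{V'}\,,
\]
and the Hardy--Littlewood--Sobolev inequality then gives $[\mathcal TF]\le C\|F\|_{b,4}$. Also $\|B(u,w)\|_{b,4}\le C[u]\,[w]$ for solenoidal $u$ and $w$. Every $\sigma\in\Hull(g)$ satisfies $\|\sigma\|_{b,4}\le\ep_0$. So, if $\ep_0$ is small, the contraction principle provides a solution $u_\sigma$ of $u=\mathcal T(\sigma-B(u,u))$ with $[u_\sigma]\le C\ep_0$. It solves the Stokes system with a right-hand side of finite $\|\cdot\|_{b,2}$ norm. Hence it is a complete trajectory and satisfies the energy equality.

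Let $u$ be any Leray--Hopf solution for the force $\sigma$, and put $w:=u-u_\sigma$. Since $2/8+3/4=1$, Serrin's estimate~\cite{Ser} applies, and for admissible $s$ it reads
\[
|w(t)|^2+\int_s^t\|w\|^2\,dr\le|w(s)|^2+C\int_s^t\|u_\sigma\|_{L^4}^8\,|w|^2\,dr\,.
\]
For small $\ep_0$, Gronwall's lemma gives $|w(t)|^2\le2e^{-\lambda_1(t-s)/2}|w(s)|^2$. Therefore $u_\sigma$ is the only complete trajectory for $\sigma$. Moreover, $\Tr(g)$ and $\bar\Tr(g)$ are the closures of the sets of restrictions $u_\sigma|_{[0,\infty)}$, with $\sigma$ in the orbit and in the hull of $g$, respectively.

Now let $\sigma_j=g(\cdot+h_j)$ converge weakly to $\sigma$. The solutions $u_{\sigma_j}$ take values in $X$ and are bounded in $L^2_\loc(\R;V)$, and their derivatives are bounded in $L^2_\loc(\R;V')$. A subsequence thus converges in $L^2_\loc(\R;H)$, and locally uniformly in $X_w$, to a bounded solution $u$ for the force $\sigma$. Since $[u]<\infty$, this solution satisfies the energy equality, and so $u=u_\sigma$. The two trajectory attractors are therefore equal, and so are their sections at time $0$.
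\end{proof}

\end{document}
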